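\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\g}{\mathfrak g}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathrm E}
\newcommand{\df}{\mathrm d}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[Elementary proofs of branching and face stability]{Elementary proofs of branching and face stability for normal curves in sub-Finsler Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Sub-Finsler Lie groups, normal curves, branching, polyhedral norms}

\begin{abstract}
We give short, self-contained proofs of two theorems of Le~Donne, Nicolussi Golo, and Paddeu on sub-Finsler Lie groups: normal geodesics can branch for strongly convex norms, and for polyhedral norms the control of a normal curve stays locally in one face. For the first theorem, we write down the branching curve and then fit to it a norm given by an explicit formula. The construction needs only two horizontal vectors that do not commute, a condition that is also necessary. For the second theorem, we average vertices of the unit ball.
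\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Left-invariant sub-Finsler distances occur in optimal control and in the large-scale geometry of nilpotent groups, see \cite{LD}. Such a distance on a Lie group $G$ is determined by a subspace $V$ of the Lie algebra $\g$, called a \emph{polarization}, and by a norm on $V$. Among the candidates for geodesics provided by the Pontryagin Maximum Principle are the \emph{normal curves}, see Definition~\ref{def:normal}. For Euclidean norms, these curves are analytic. Le~Donne, Nicolussi Golo, and Paddeu \cite{LNP} proved two main theorems on their behavior for non-smooth norms. The purpose of this article is to give simpler proofs of both.

The first theorem concerns branching. Two distinct curves with the same domain \emph{branch} if they agree on an interval of positive length. A \emph{normal geodesic} is a normal curve that is an isometric embedding. The last sentence of the following statement is \cite[Theorem~1.1]{LNP}. Our proof gives the equivalence at no extra cost.

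\begin{theorem}\label{thm:branching}
For a Lie group $G$ with polarization $V$, the following are equivalent.
\begin{itemize}
\item[(a)] There are $X,Y\in V$ with $[X,Y]\neq0$.
\item[(b)] For some strongly convex norm on $V$, there are two normal geodesics in $G$ that branch.
\end{itemize}
In particular, \textup{(b)} holds whenever $t\mapsto\Ad_{\exp(tY)}X$ is unbounded on $\R$ for some $X,Y\in V$.
\end{theorem}

We prove Theorem~\ref{thm:branching} in Section~\ref{sec:branching}. In the Heisenberg group, branching for strictly convex norms that are not $C^1$ was observed earlier by Magnabosco and Rossi \cite{MaR}, see also \cite[Section~4.1]{BMRT}. In sub-Riemannian geometry, Mietton and Rizzi \cite{MiR} found branching normal geodesics on smooth manifolds, and Rossi, Schiavoni Piazza, and Socionovo \cite{RSS} found branching geodesics in a Carnot group. By analyticity, the latter cannot both be normal.

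The second theorem, which is \cite[Theorem~1.2]{LNP}, concerns \emph{polyhedral norms}, those whose closed unit ball is the convex hull of a finite set. We write $|I|$ for the length of an interval $I$.

\begin{theorem}\label{thm:faces}
Let $G$ be a sub-Finsler Lie group whose norm is polyhedral.
\begin{itemize}
\item[(i)] If $\gamma:[0,1]\to G$ is normal, then there is $\delta'>0$ such that, on every interval $I\subseteq[0,1]$ with $|I|\le\delta'$, the control of $\gamma$ lies almost everywhere in a single face of a sphere.
\item[(ii)] Let $N$ and $N^*$ be arbitrary norms on $\g$ and $\g^*$, and put
\[
M(r):=\sup\bigl\{N(\Ad_g[X,Y]) : g\in\bar B(1_G,r),\ N(X)=N(Y)=1\bigr\}.
\]
There is $\delta>0$, depending only on the three norms, such that if $\gamma$ starts at $1_G$, has speed $r>0$, and has associated covector $\lambda$, then \textup{(i)} holds with
\[
\delta'=\frac{\delta}{N^*(\lambda)M(r)}.
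\]
\end{itemize}
\end{theorem}

Here $\delta/0=+\infty$. We prove Theorem~\ref{thm:faces} in Section~\ref{sec:polyhedral}. For other aspects of polyhedral norms, see \cite{PF} on uniqueness of controls and \cite{LZ} on chattering.

\subsection{The key idea}
The only earlier proofs of these results that we know of are those in \cite{LNP}. Like them, ours follow the covector $\xi_t=\lambda\Ad_{\gamma(t)}|_V$ along a curve $\gamma$.

The proof of branching in \cite{LNP} starts from a norm with a corner at $Y$, and obtains a normal curve from Filippov's existence theorem for differential inclusions. Fenchel duality and a lemma on interior points of subdifferentials show that this curve initially follows $\exp(tY)$. For a suitably perturbed covector, unboundedness of the adjoint orbit and conservation of the dual norm force the curve to leave. Local minimality is quoted from the literature.

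We choose the curve first. Its control is
\[
u_t=Y+\max\{t,0\}\,X,
\]
so it leaves $\exp(tY)$ at time $0$ by definition. One differentiation shows that $s\mapsto\xi_s(u_t)$ is maximal at $s=t$, with a quadratic gap. Because of this gap, the formula
\[
\|v\|^2=\max_{|s|\le T}\Bigl(\xi_s(v)^2+\bigl|v-\langle v,Y\rangle u_s\bigr|^2\Bigr)
\]
defines a strongly convex norm for which the curve, run at unit speed, is normal. No differential inclusion has to be solved, and none of the tools listed above is needed. We also include a short proof of local minimality. From \cite{LNP} we keep the idea of obtaining the second branch by translating the first. Building a convex function with prescribed subgradients as a supremum is a classical device, see for instance \cite[Section~24]{Roc}.

For polyhedral norms we keep the Lipschitz bound on $\xi_t$ from \cite{LNP}. There it is combined with the face structure of the dual sphere, a covering by open stars, and a Lebesgue number. We replace these by one observation. The vertices that maximize $\xi_t$ at some time in a short interval have a barycenter of norm close to $1$. There are only finitely many barycenters of sets of vertices, so this norm equals $1$, and the vertices lie in a common face.

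\subsection{Outline of the paper}
Sections~\ref{sec:convex} and~\ref{sec:groups} contain the definitions and three known lemmas, each with its proof. Section~\ref{sec:branching} contains the construction of the norm and an example. Section~\ref{sec:polyhedral} treats polyhedral norms. No proof relies on a result of \cite{LNP}.

\section{Preliminaries on convexity}\label{sec:convex}

Let $V$ be a finite-dimensional vector space with a norm $\|\cdot\|$ and an auxiliary Euclidean norm $|\cdot|$. We write $\|\cdot\|_*$ for the dual norm of $\|\cdot\|$, and $\E:=\frac12\|\cdot\|^2$ for the \emph{energy}. The \emph{subdifferential} $\partial_u\E$ consists of those $\eta\in V^*$ with $\E(v)-\E(u)\ge\eta(v-u)$ for all $v\in V$.

\begin{definition}
The norm $\|\cdot\|$ is \emph{strongly convex} if $\E-c|\cdot|^2$ is convex for some $c>0$. Equivalently, for all $u,v\in V$ and $\theta\in[0,1]$,
\begin{equation}\label{eq:strong}
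\E(\theta v+(1-\theta)u)\le\theta\E(v)+(1-\theta)\E(u)-c\,\theta(1-\theta)|v-u|^2.
\end{equation}
\end{definition}

\begin{lemma}\label{lem:convex}
For every norm,
\begin{equation}\label{eq:subdiff}
\eta\in\partial_u\E\iff\|\eta\|_*=\|u\|\ \text{ and }\ \eta(u)=\|u\|^2.
\end{equation}
If the norm satisfies \eqref{eq:strong} and $\eta\in\partial_u\E$, then
\begin{equation}\label{eq:gain}
\E(v)-\E(u)\ge\eta(v-u)+c|v-u|^2,\qquad\forall v\in V.
\end{equation}
\end{lemma}

\begin{proof}
We have $\eta\in\partial_u\E$ exactly when $\eta-\E$ attains its maximum $\frac12\|\eta\|_*^2$ at $u$. This is the case of equality in $\eta(u)\le\|\eta\|_*\|u\|\le\frac12\|\eta\|_*^2+\frac12\|u\|^2$, which gives \eqref{eq:subdiff}. For \eqref{eq:gain}, bound the left-hand side of \eqref{eq:strong} from below by $\E(u)+\theta\eta(v-u)$, subtract $\E(u)$, divide by $\theta$, and let $\theta\to0$.
\end{proof}

\section{Sub-Finsler Lie groups}\label{sec:groups}

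\subsection{Normal curves}
Let $G$ be a Lie group, $V\subseteq\g$ a polarization, and $\|\cdot\|$ a norm on $V$. One speaks of a \emph{sub-Finsler Lie group} when $V$ generates $\g$, but we shall not need this condition. The \emph{control} of an absolutely continuous curve $\gamma$ is $u_t:=\df L_{\gamma(t)}^{-1}\dot\gamma(t)\in\g$. The curve is \emph{horizontal} if $u_t\in V$ almost everywhere. Its speed is then $\|u_t\|$ and its length is $\int\|u_t\|\,\df t$. The distance between two points is the infimum, possibly infinite, of the lengths of horizontal curves joining them.

\begin{definition}\label{def:normal}
A horizontal curve $\gamma$ with square-integrable control $u$ is \emph{normal}, with \emph{associated covector} $\lambda\in\g^*$, if
\begin{equation}\label{eq:normal}
\xi_t:=\lambda\Ad_{\gamma(t)}|_V\in\partial_{u_t}\E,\qquad\text{for a.e. }t.
\end{equation}
\end{definition}

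This is the definition used in \cite{LNP}, see also \cite{BZ,LP}. Time shifts preserve normality. So do left translations, since $g\gamma$ satisfies \eqref{eq:normal} with the covector $\lambda\Ad_g^{-1}$.

We use the notation $\xi_t$ for any horizontal curve and any $\lambda$, whether or not \eqref{eq:normal} holds. Since the differential of $\Ad$ is the Lie bracket, for almost every $t$ we have
\begin{equation}\label{eq:derivative}
\dot\xi_t(v)=\lambda\bigl(\Ad_{\gamma(t)}[u_t,v]\bigr),\qquad\forall v\in V.
\end{equation}

The next lemma is known, see \cite{LP}. We use it only in Section~\ref{sec:polyhedral}.

\begin{lemma}\label{lem:speed}
Along a normal curve, $\|\xi_t\|_*$ is constant, and it equals the speed almost everywhere.
\end{lemma}

\begin{proof}
The function $\rho(t):=\|\xi_t\|_*$ is locally absolutely continuous. By \eqref{eq:subdiff}, for almost every $t$ we have $\rho(t)=\|u_t\|$, and the nonnegative function $s\mapsto\rho(s)\|u_t\|-\xi_s(u_t)$ vanishes at $s=t$. Differentiating there gives $\dot\rho(t)\rho(t)=\dot\xi_t(u_t)$, which is $0$ by \eqref{eq:derivative}. Hence $\rho^2$ is constant.
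\end{proof}

\subsection{Local minimality for strongly convex norms}
The following lemma is also known, see \cite[Chapter~17]{AS} and the references in \cite[Remark~3.6]{LNP}. The proof follows a familiar principle: on a short interval, the convexity of the energy dominates the second-order part of the end-point map.

\begin{lemma}\label{lem:minimal}
Assume that the norm is strongly convex. If $\gamma:[-a,a]\to G$ is a normal curve with unit speed, then $\gamma|_{[-\epsilon,\epsilon]}$ is a geodesic for all small $\epsilon>0$.
\end{lemma}

\begin{proof}
Let $u$ be the control of $\gamma$ and $\lambda$ an associated covector. Extend $|\cdot|$ to a Euclidean norm on $\g$. There is $C>0$ such that every loop $q$ based at $1_G$, with control $w$ and sufficiently small Riemannian length $\ell:=\int|w|$, satisfies
\begin{equation}\label{eq:loop}
\Bigl|\int\lambda(w)\Bigr|\le C\ell^2.
\end{equation}
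Indeed, take a smooth function $f$ with $\df f_{1_G}=\lambda$. The smooth map $g\mapsto\df f_g\circ\df L_g\in\g^*$ differs from $\lambda$ by at most $C\ell$ along $q$, and $\int\df f_q(\df L_qw)=\int(f\circ q)'=0$.

Suppose that $\gamma$ is not length-minimizing on $J:=[-\epsilon,\epsilon]$. Then some horizontal curve $\sigma:J\to G$ with the same endpoints has constant speed less than $1$. Call $v$ its control. The curve $q(t):=\sigma(t)\gamma(t)^{-1}$ is a loop based at $1_G$ with control $w=\Ad_\gamma(v-u)$. If $A$ bounds the operator norm of $\Ad_\gamma$ on $[-a,a]$, the Cauchy--Schwarz inequality gives
\[
\ell^2\le2\epsilon A^2\int_J|v-u|^2.
\]
Since $\|v-u\|\le2$, estimate \eqref{eq:loop} applies for all $\epsilon$ below a threshold independent of $\sigma$. Integrating \eqref{eq:gain} with $\eta=\xi_t$, we get
\[
0>\int_J\bigl(\E(v)-\E(u)\bigr)\ge\int_J\lambda(w)+c\int_J|v-u|^2\ge(c-2\epsilon CA^2)\int_J|v-u|^2.
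\]
This is impossible for small $\epsilon$.
\end{proof}

\section{Branching of normal geodesics}\label{sec:branching}

If $[X,Y]=0$, then $\Ad_{\exp(tY)}X=X$ for all $t$. So the last sentence of Theorem~\ref{thm:branching} follows from the implication (a)$\Rightarrow$(b). We first dispose of the converse implication.

\subsection{Absence of branching}

\begin{proof}[Proof of Theorem~\ref{thm:branching}, \textup{(b)}$\Rightarrow$\textup{(a)}]
Suppose that $[V,V]=0$ and that the norm is strongly convex. By \eqref{eq:derivative}, the covector $\xi_t$ is constant along each normal curve. If $\eta\in\partial_u\E\cap\partial_v\E$, then adding \eqref{eq:gain} to the same inequality with $u$ and $v$ exchanged gives $u=v$. Thus normal curves have constant controls, and such curves do not branch.
\end{proof}

\subsection{Presence of branching}

\begin{proof}[Proof of Theorem~\ref{thm:branching}, \textup{(a)}$\Rightarrow$\textup{(b)}]
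Choose $\lambda\in\g^*$ that vanishes on neither of the nonzero vectors $Y$ and $[Y,X]$. Multiplying $\lambda$ by a real number, and replacing $X$ with $-X$ if necessary, we arrange that $\lambda(Y)>1$ and $\lambda([Y,X])>1$. Since $X$ and $Y$ are linearly independent, they are orthonormal for some scalar product $\langle\cdot,\cdot\rangle$ on $V$, whose norm we denote by $|\cdot|$.

\smallskip
\emph{The curve.} Write $t^+:=\max\{t,0\}$, and let $\gamma$ be the curve with $\gamma(0)=1_G$ and control
\[
u_t:=Y+t^+X.
\]
Put $\xi_s:=\lambda\Ad_{\gamma(s)}|_V$ and $k(s):=\lambda(\Ad_{\gamma(s)}[Y,X])$. By continuity, there is an interval $I=[-T,T]$, with $T>0$, such that
\begin{equation}\label{eq:small}
\xi_s(u_t)\ge1\quad\text{and}\quad k(s)\ge1,\qquad\forall s,t\in I.
\end{equation}
Since $[u_\tau,u_t]=(t^+-\tau^+)[Y,X]$, formula \eqref{eq:derivative} gives, for $s,t\in I$,
\[
\xi_t(u_t)-\xi_s(u_t)=\int_s^t(t^+-\tau^+)k(\tau)\,\df\tau
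\ge\int_{s^+}^{t^+}(t^+-\tau)\,\df\tau=\tfrac12(t^+-s^+)^2.
\]
The inequality holds for either order of $s$ and $t$, because between them $t^+-\tau^+$ is zero or has the sign of $t-s$. Multiplying by $\xi_t(u_t)+\xi_s(u_t)\ge2$, we obtain
\begin{equation}\label{eq:key}
\xi_s(u_t)^2+|u_t-u_s|^2\le\xi_t(u_t)^2,\qquad\forall s,t\in I.
\end{equation}

\smallskip
\emph{The norm.} For $v\in V$, define
\begin{equation}\label{eq:norm}
Q_s(v):=\xi_s(v)^2+\bigl|v-\langle v,Y\rangle u_s\bigr|^2,
\qquad
\|v\|:=\max_{s\in I}\sqrt{Q_s(v)}.
\end{equation}
The quadratic form $Q_s$ is positive definite, since its second term vanishes only on $\R u_s$, and $\xi_s(u_s)\ne0$. Hence $\|\cdot\|$ is a norm. By compactness, there is $c>0$ with $\frac12Q_s\ge c|\cdot|^2$ for all $s\in I$. Then
\[
\E-c|\cdot|^2=\max_{s\in I}\bigl(\tfrac12Q_s-c|\cdot|^2\bigr)
\]
is a maximum of nonnegative quadratic forms, so it is convex. Thus the norm is strongly convex.

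Since $\langle u_t,Y\rangle=1$, the left-hand side of \eqref{eq:key} is $Q_s(u_t)$, and equality holds at $s=t$. Therefore $\|u_t\|=\xi_t(u_t)$. Moreover, $\xi_t(v)^2\le Q_t(v)\le\|v\|^2$ for all $v\in V$. We conclude that
\begin{equation}\label{eq:support}
\|\xi_t\|_*=1=\xi_t\bigl(u_t/\|u_t\|\bigr),\qquad\forall t\in I.
\end{equation}

\smallskip
\emph{The two branches.} Let $\gamma_1$ be $\gamma|_I$ reparametrized by arc length, with $\gamma_1(0)=1_G$. By \eqref{eq:support} and \eqref{eq:subdiff}, it is normal with covector $\lambda$. Let $\gamma_2(t):=\exp(tY/\|Y\|)$. For small $\epsilon>0$, the two curves agree on $[-2\epsilon,0]$. They do not agree on $[0,\epsilon]$, because at positive times the control of $\gamma_1$ is not parallel to $Y$. Finally,
\[
\gamma_2(t)=\gamma_2(\epsilon)\,\gamma_1(t-\epsilon),\qquad\forall t\in[-\epsilon,\epsilon],
\]
so $\gamma_2|_{[-\epsilon,\epsilon]}$ is a translate of an arc of $\gamma_1$ and is normal too. By Lemma~\ref{lem:minimal}, after decreasing $\epsilon$, both curves are geodesics on $[-\epsilon,\epsilon]$.
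\end{proof}

\begin{remark}
Theorem~\ref{thm:branching} applies to $SO(3)$, where all adjoint orbits are bounded. This is consistent with \cite[Section~4.4]{LNP}, where branching is excluded for one particular norm on $\mathfrak{so}(3)$. That example and the criterion \cite[Theorem~4.3]{LNP} concern a norm given in advance, a question that we do not address.
\end{remark}

\subsection{Example: the Heisenberg group}
Let $\g$ have basis $X,Y,Z$, with $Z=[Y,X]$ central, and let $V$ be the span of $X$ and $Y$. Take $\lambda(X)=0$ and $\lambda(Y)=\lambda(Z)=2$. Then $k\equiv2$, and \eqref{eq:derivative} gives $\xi_s(X)=2s$ and $\xi_s(Y)=2-(s^+)^2$. Condition \eqref{eq:small} holds with $T=\frac12$, and \eqref{eq:norm} becomes
\[
\|xX+yY\|^2=\max_{|s|\le1/2}\Bigl(\bigl(2sx+(2-(s^+)^2)y\bigr)^2+(x-s^+y)^2\Bigr).
\]
The distinct covectors $\xi_s$, for $s\in[-\frac12,0]$, all support the unit ball at $Y/2$. So the corner in the direction $Y$, which is the starting point in \cite{LNP}, here comes out of the construction.

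\section{Face stability for polyhedral norms}\label{sec:polyhedral}

A \emph{face} of the sphere of radius $r$ is a set of the form $\{v\in V:\|v\|=\zeta(v)=r\}$, where $\zeta\in V^*$ and $\|\zeta\|_*=1$. We allow $r=0$ only so that Theorem~\ref{thm:faces}(i) also covers constant curves, for which there is nothing to prove.

\begin{proof}[Proof of Theorem~\ref{thm:faces}]
Let $F$ be a finite set whose convex hull is the closed unit ball. For nonempty $A\subseteq F$, let $b_A$ be the average of the elements of $A$. These are finitely many points of the unit ball, so there is $\kappa>0$, depending only on $F$, such that
\begin{equation}\label{eq:gap}
\|b_A\|\ge1-\kappa\quad\Longrightarrow\quad\|b_A\|=1.
\end{equation}

Let $\gamma:[0,1]\to G$ be a nonconstant normal curve with control $u$ and covector $\lambda$. By Lemma~\ref{lem:speed}, it has constant speed $r>0$, and $\eta_t:=\xi_t/r$ has dual norm $1$ for all $t$. By \eqref{eq:derivative}, for each $v\in F$ the function $t\mapsto\eta_t(v)$ is $K$-Lipschitz, where
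\[
K:=\max\bigl\{|\lambda(\Ad_{\gamma(t)}[X,Y])| : t\in[0,1],\ X,Y\in V,\ \|X\|,\|Y\|\le1\bigr\}.
\]
Let $I\subseteq[0,1]$ be an interval with $K|I|\le\kappa$, fix $t_0\in I$, and set
\[
A:=\{v\in F:\eta_t(v)=1\text{ for some }t\in I\}.
\]
This set is nonempty because $\max_F\eta_{t_0}=1$. The Lipschitz bound gives $\eta_{t_0}\ge1-\kappa$ on $A$, so $\|b_A\|\ge\eta_{t_0}(b_A)\ge1-\kappa$. By \eqref{eq:gap}, we have $\|b_A\|=1$. Choose $\zeta\in V^*$ with $\|\zeta\|_*=\zeta(b_A)=1$. The values of $\zeta$ on $A$ are at most $1$ and have average $1$, so they all equal $1$.

For almost every $t\in I$, the unit vector $u_t/r$ is a convex combination of elements of $F$, and $\eta_t(u_t/r)=1$ by \eqref{eq:subdiff}. Only elements at which $\eta_t$ equals $1$ can carry positive weight, and these belong to $A$. Hence $\zeta(u_t)=r=\|u_t\|$ for almost every $t\in I$. This proves (i).

For (ii), choose $C_1,C_2>0$ such that $|\mu(Z)|\le C_1N^*(\mu)N(Z)$ for all $\mu\in\g^*$ and $Z\in\g$, and $N\le C_2\|\cdot\|$ on $V$. If $\gamma(0)=1_G$, then $\gamma$ stays in $\bar B(1_G,r)$, and so
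\[
K\le C_1C_2^2\,N^*(\lambda)M(r).
\]
It therefore suffices to take $\delta:=\kappa/(C_1C_2^2)$.
\end{proof}

\end{document}
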